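\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathcal X}
\newcommand{\G}[1]{\Gamma^{\le #1}}
\begin{document}
\title[Wave systems related to the weak null condition]
{A short proof of global existence and blow up for wave systems related to the weak null condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35L52; Secondary 35L71}
\keywords{Global existence; Blow up; Critical curve; Weak null condition}

\begin{abstract}
We give a short, self-contained proof of the theorem of Hidano and Yokoyama on the system
$$
\Box u=|v|^p,\qquad \Box v=|\partial_tu|^{(n+1)/(n-1)}+|u|^q.
$$
Small solutions can blow up below a critical curve in the $pq$-plane, while for $n=2,3$ they are global on the curve itself. We cut space into one ball and a sequence of unit shells, and record only the $L^2$ norm of a function on each piece. A power of a function is then controlled by the same power of a step function of one variable, and the nonlinear estimates reduce to three inequalities. The same method proves their global existence theorem for a weak null system with general cubic terms, with slightly better bounds.
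\end{abstract}
\maketitle

\section{Introduction}
We study the Cauchy problem
\begin{equation}\label{sys}
\begin{cases}
\Box u=|v|^p,& t>0,\ x\in\R^n,\\
\Box v=|\partial_tu|^{(n+1)/(n-1)}+|u|^q,& t>0,\ x\in\R^n,\\
(u,\partial_tu)(0)=\varepsilon(f_1,g_1),\\
(v,\partial_tv)(0)=\varepsilon(f_2,g_2),
\end{cases}
\end{equation}
where $\Box=\partial_t^2-\Delta$, $\varepsilon>0$, and $f_i,g_i$ are real Schwartz functions.

Let us first recall what is known. For the single equation $\Box u=|\partial_tu|^p+|u|^q$, Han and Zhou \cite{HZ} found that two terms can cause blow up together although neither does so alone. Hidano, Wang, and Yokoyama \cite{HWY} obtained the matching existence theorem for $n=2,3$. Hidano and Yokoyama \cite{HY} then introduced \eqref{sys} as a model for cubic perturbations of systems with the weak null condition of Lindblad and Rodnianski \cite{LR03}. Their main result identifies a critical curve for \eqref{sys} and shows that, for $n=2,3$, the curve itself belongs to the side of global existence. When $n=3$ the curve passes through $(p,q)=(3,3)$, and this led them to global existence for a two-component weak null system with arbitrary cubic terms. The matter is delicate: Kadar \cite{Ka} has shown that the zero solution of a similar three-component system is unstable.

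Our first purpose is to simplify the proof of the result on \eqref{sys}. The existence proof in \cite{HY}, the only one we know, quotes a linear estimate and a weighted Sobolev inequality of Li and Zhou \cite{LZ}. It also uses fractional Sobolev embeddings, $L^p$--$L^q$ inequalities of Klainerman type, and a trace inequality. Every nonlinear term is estimated in two regions with different mixed norms, and the derivative term is treated separately for $n=2$ and $n=3$.

We attach to $w(t,\cdot)$ a step function $[w]$ of $r\ge0$, which we call its profile, and write $[w]_2$ when up to two vector fields are included. With $\mu=1+t+r$ we prove
\begin{align*}
[\,|w|^a]_2&\lesssim \mu^{-(n-1)(a-1)/2}\,[w]_2^a,\\
\|[w(t)]\|_{L^b(dr)}&\lesssim \text{data}+\int_0^t\!\!\int_0^\infty\mu^{1/b}[\Box w]\,dr\,d\tau .
\end{align*}
The first inequality holds at every $r$ and covers all three nonlinear terms in both dimensions. The second comes from the energy inequality at each dyadic frequency. The sum over frequencies converges absolutely, so no sharp embedding is needed, and the fractional Sobolev bounds of \cite{HY} come out as a by-product. Besides the energy inequality and Plancherel's theorem, these two estimates use only the embeddings $W^{1,2}\subset L^4$ and $W^{1,4}\subset L^\infty$ on two fixed compact domains. In the blow-up part, d'Alembert's formula replaces the lower bound that \cite{HY} quotes from Ikeda, Sobajima, and Wakasa \cite{ISW}.

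Our second purpose is to treat the weak null system in the same way. There a single estimate covers all the cubic terms.

Several ingredients are borrowed. The growth rates allowed in the iteration are those of \cite{HY}, which follow \cite{HWY}. Applying Sobolev's inequality on an inner ball and on unit shells is the usual way to prove Klainerman's inequality \cite{Kl87}; see also \cite[Lemma 2.4]{KSS}. Radial--angular norms were used for related problems in \cite{LZ} and \cite{LS}, and $\ell^b$ sums of local norms in \cite{Tao}. Lemma \ref{linear} is an elementary substitute for the two inequalities of Li and Zhou. It starts from the computation in Strauss's radial lemma \cite{St}, whose frequency-localized form is well known; compare \cite{AH}, \cite{FW}. Integration over hyperplanes in blow-up proofs goes back to Rammaha \cite{Ra} and Zhou \cite{Zh}. What we add is the observation that the whole iteration closes at the level of profiles.

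The notation and the two theorems on \eqref{sys} follow. Section \ref{sec:blow} proves blow up. Section \ref{sec:basic} proves the two inequalities above, and Section \ref{sec:global} deduces global existence. The theorem on the weak null system is stated and proved in Section \ref{sec:null}.

\subsection{Notation}
We put $r=|x|$, $\langle s\rangle=\sqrt{1+s^2}$, $|D|=\sqrt{-\Delta}$, $\partial=(\partial_t,\nabla)$, and
\begin{gather*}
k=\frac{n-1}2,\qquad \rho=\frac{n+1}{n-1}=1+\frac1k,\\
\sigma(b)=\frac12-\frac1b,\qquad \mu=1+t+r.
\end{gather*}
The constants in $\lesssim$ and $\approx$ may depend on the exponents, the coefficients, and $f_i,g_i$, but never on $t$, $r$, or $\varepsilon$. The letter $\Gamma$ denotes any of Klainerman's fields
$$
\partial_t,\quad\partial_j,\quad \Omega_{ij}=x_i\partial_j-x_j\partial_i,\quad
L_j=t\partial_j+x_j\partial_t,\quad S=t\partial_t+x\cdot\nabla .
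$$
We write $\G Nw$ for the vector formed by applying to $w$ all products of at most $N$ of them, the empty product included. We also set $T_j=\partial_j+(x_j/r)\partial_t$ and $T=(T_1,\dots,T_n)$. The class $\X^N$ consists of those $w$ for which $\langle x\rangle^j\partial^\beta w\in C([0,\infty);L^2)$ whenever $j\ge0$ and $|\beta|\le N$.

At time $t$, put $R_t=1+t/2$ and divide $[0,\infty)$ into the intervals
$$
[0,R_t),\quad [R_t,R_t+1),\quad [R_t+1,R_t+2),\quad\dots
$$
Each such interval $I$ determines a \emph{cell} $A_I=\{x:|x|\in I\}$. The \emph{profile} of $w$ at time $t$ is the step function
$$
[w](r)=\biggl(\frac1{|I|}\int_{A_I}|w(t,x)|^2dx\biggr)^{1/2}\qquad(r\in I),
$$
and we set $[w]_N=[\G Nw]$. For a function on $\R^n$, $\|\cdot\|_b$ is the usual $L^b$ norm. For a function of $r$, such as a profile, it is the norm of $L^b((0,\infty),dr)$. Finally,
$$
\|w(t)\|_{N,b}=\|[w]_N\|_b+\||D|^{\sigma(b)}\G Nw(t)\|_2 .
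$$

\subsection{Two theorems on the critical curve}
By a solution of \eqref{sys} on $[0,t_*)$ we mean a pair in $C([0,t_*);H^1)\cap C^1([0,t_*);L^2)$ that takes the given data, makes the right-hand sides locally integrable on $[0,t_*)\times\R^n$, and satisfies the equations in the sense of distributions.

\begin{theorem}[{\cite[Theorem 1.1]{HY}}]\label{blowup}
Let $n\ge2$, $p,q>1$, and $\kappa:=4q-(n-1)pq+n+3>0$. Assume $\int g_i\,dx>0$ for $i=1,2$. If a solution of \eqref{sys} on $[0,t_*)$ vanishes for $|x|>t+1$, then
$$
t_*\lesssim 1+\varepsilon^{-2\rho(pq-1)/\kappa}.
$$
In particular, no such solution is global.
\end{theorem}

The main theorem is the following.

\begin{theorem}[{\cite[Theorem 1.2]{HY}}]\label{main}
Let $n=2,3$, and assume
\begin{equation}\label{hyp}
q\Bigl(p-\frac4{n-1}\Bigr)\ge1+\frac4{n-1},\quad
p>1+\frac3{n-1},\quad q>1+\frac2{n-1}.
\end{equation}
Put $\gamma=\frac{n-1}2-\frac{n+1}{2q}$. There are $C_1,\varepsilon_1>0$ such that, for $\varepsilon\le\varepsilon_1$, the problem \eqref{sys} has a global solution in $C([0,\infty);H^3)\cap C^1([0,\infty);H^2)$ with
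\begin{multline}\label{bound}
(1+t)^{-\gamma}\||D|^{\sigma(q)}\G2u(t)\|_2+\|\partial\G2u(t)\|_2\\
+\sum_{b=p,\,2p}(1+t)^{-1/b}\||D|^{\sigma(b)}\G2v(t)\|_2\le C_1\varepsilon
\end{multline}
for all $t\ge0$. It is the only solution with $\partial u\in L^\infty_{\rm loc}([0,\infty);H^2)$.
\end{theorem}

\begin{remark}
The theorem of \cite{HY} is the case of equality in \eqref{hyp}. Exponents above the curve are reduced to that case in \cite{HY} by a further argument, which we shall not need.
\end{remark}

\section{Proof of Theorem \ref{blowup}}\label{sec:blow}
Let $32\le R<t_*$. Take a smooth $\chi$ with $0\le\chi\le1$, equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$. Put $\psi(t)=\chi(t/R)^m$, with $m$ so large that $|\psi''|\lesssim R^{-2}\min\{\psi^{1/p},\psi^{1/q}\}$, and set
$$
J_1=\iint|v|^p\psi\,dxdt,\qquad J_2=\iint(|\partial_tu|^\rho+|u|^q)\psi\,dxdt .
$$

We bound $J_2$ from above as in \cite{ISW} and \cite{HY}. Testing the first equation with $\psi$ gives $J_1+\varepsilon\int g_1=\iint u\psi''$, and similarly for the second. By the support condition and H\"older's inequality,
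$$
J_1\lesssim R^{n-1-(n+1)/q}J_2^{1/q},\qquad J_2\lesssim R^{n-1-(n+1)/p}J_1^{1/p}.
$$
Hence
\begin{equation}\label{upper}
J_2^{pq-1}\lesssim R^{(n-1)pq-2q-n-1}.
\end{equation}

For the lower bound, fix $\omega\in S^{n-1}$ and let $W(t,z)$ be the integral of $u(t,\cdot)$ over the hyperplane $x\cdot\omega=z$. Then $W\in C([0,t_*);H^1(\R))$ is continuous, vanishes for $|z|\ge t+1$, and solves the one-dimensional wave equation with a nonnegative source. For $R/8\le z\le R/4$, d'Alembert's formula gives $W(z+1,z)\ge\frac\varepsilon2\int g_1$, while $W(z-1,z)=0$. Thus, for almost every such $z$,
$$
\varepsilon\lesssim\int_{z-1}^{z+1}\int_{x\cdot\omega=z}|\partial_tu|\,dS\,dt .
$$
Integrating in $z$ and $\omega$, we find $\varepsilon R\lesssim\iint|\partial_tu|\,\nu\,dxdt$, where $\nu(t,x)$ is the measure of
$$
\{\omega\in S^{n-1}:R/8\le x\cdot\omega\le R/4,\ |t-x\cdot\omega|\le1\}.
$$
Suppose that this set is nonempty and $|x|\le t+1$. Then $(t,x)$ belongs to $\Lambda=\{0\le t\le R/2,\ ||x|-t|\le1\}$. Moreover, each $\omega$ in the set satisfies $1-\omega\cdot x/|x|\le2/|x|\le16/R$, so $\nu\lesssim R^{-k}$. Since $|\Lambda|\lesssim R^n$ and $\psi=1$ on $\Lambda$, H\"older's inequality gives $\varepsilon R^{k+1}\lesssim J_2^{1/\rho}R^{n(1-1/\rho)}$, that is,
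\begin{equation}\label{lower}
J_2\gtrsim\varepsilon^\rho R^k .
\end{equation}
By \eqref{upper} and \eqref{lower}, $R^{\kappa/2}\lesssim\varepsilon^{-\rho(pq-1)}$. This proves Theorem \ref{blowup}.\qed

\section{Vector fields and basic inequalities}\label{sec:basic}
From now on $n=2$ or $3$. The commutator of $\Gamma$ with $\Box$ is a constant multiple of $\Box$, and its commutators with the components of $\partial$ are constant combinations of those components. Therefore
\begin{equation}\label{comm}
|\Box\G Nw|\lesssim|\G N\Box w|,\qquad |\partial\G Nw|\approx|\G N\partial w|.
\end{equation}
Direct computation gives
\begin{gather*}
(t+r)T_j=L_j+\frac{x_j}rS+\sum_i\frac{x_i}r\Omega_{ij},\\
(t-r)\partial_j=L_j-rT_j,\qquad (t-r)\partial_t=S-x\cdot T,
\end{gather*}
and with it the familiar inequality
\begin{equation}\label{fields}
\mu|Tw|+\langle t-r\rangle|\partial w|\lesssim|\G1w|.
\end{equation}

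On each interval $I$, the weights $\mu$ and $\langle t-r\rangle$ vary by at most a constant factor, and $|A_I|\approx\mu^{2k}|I|$. The definition of the profile, the Cauchy--Schwarz inequality, and the fact that $|I|\ge1$ give, respectively,
\begin{equation}\label{easy}
\begin{gathered}
\|[w]\|_2=\|w\|_2,\qquad \int_{\R^n}|wz|\,dx\le\int_0^\infty[w][z]\,dr,\\
\|[w]\|_b\le\|[w]\|_a\quad(1\le a\le b\le\infty).
\end{gathered}
\end{equation}

The first lemma handles products and powers.

\begin{lemma}\label{algebra}
Let $N\ge2$ and $w,z\in\X^N$. Let $a\ge2$, and let $0\le l,m\le N$ with $l+m\le2N-2$. Then, on every cell,
\begin{align}
|w|&\lesssim\mu^{-k}[w]_2,\label{sup}\\
\bigl[\,|\G lw|\,|\G mz|\,\bigr]&\lesssim\mu^{-k}[w]_N[z]_N,\label{prod}\\
[\,|w|^a]_2&\lesssim\mu^{-k(a-1)}[w]_2^a.\label{power}
\end{align}
\end{lemma}

\begin{proof}
Let $M_s(w)$ be the $L^s$ norm of $w$ on $A_I$ for the measure $dx/|A_I|$, so that $M_2(w)\approx\mu^{-k}[w]$. Identify the first cell with the unit ball by dilation, and every other cell with $[0,1)\times S^{n-1}$ by polar coordinates. In both cases $dx/|A_I|$ is uniformly comparable to the standard measure on the model domain.

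The gradient of $w$ on the model domain is $O(|\G1w|)$. For the ball this follows from \eqref{fields}, because $\langle t-r\rangle\approx R_t$ there. For a shell, that gradient is bounded by $|\partial_rw|+\sum|\Omega_{ij}w|$. Since $n\le3$, the embeddings $W^{1,2}\subset L^4$ and $W^{1,4}\subset L^\infty$ on the two model domains give
$$
M_4(w)\lesssim M_2(\G1w),\qquad M_\infty(w)\lesssim M_4(\G1w)\lesssim M_2(\G2w).
$$
This proves \eqref{sup}.

In \eqref{prod}, either $\min\{l,m\}\le N-2$ or $l=m=N-1$. We bound $M_2$ of the product by $M_\infty M_2$ in the first case and by $M_4M_4$ in the second. Both give $CM_2(\G Nw)M_2(\G Nz)$, which is \eqref{prod}. Finally,
$$
|\G2(|w|^a)|\lesssim|w|^{a-2}\bigl(|w|\,|\G2w|+|\G1w|^2\bigr),
$$
so \eqref{power} follows from \eqref{sup} and \eqref{prod} with $N=2$.
\end{proof}

The second lemma is the linear estimate. Under a time integral, $\mu$ and all profiles are taken at time $\tau$.

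\begin{lemma}\label{linear}
Let $2\le b<\infty$ and $kb>1$. If $w\in\X^{N+1}$ and $\Box w\in\X^N$, then
\begin{equation}\label{lin}
\|w(t)\|_{N,b}\lesssim\|\langle x\rangle^2\partial\G Nw(0)\|_2+\int_0^t\|\mu^{1/b}[\Box w]_N\|_1\,d\tau .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{comm} we may take $N=0$. For $\phi\in L^2(\R^n)$ and $\lambda\in2^{\mathbb Z}$, let $\phi_\lambda$ be the part of $\phi$ with frequencies $\lambda\le|\xi|<2\lambda$. Integrating $\partial_r|\phi_\lambda|^2$ from $s$ to infinity, we get
$$
\int_{|x|=s}|\phi_\lambda|^2dS\le2\|\phi_\lambda\|_2\|\nabla\phi_\lambda\|_2\le4\lambda\|\phi_\lambda\|_2^2 .
$$
The same integral is $O(s^{n-1}\lambda^n\|\phi_\lambda\|_2^2)$, since $\|\phi_\lambda\|_\infty\lesssim\|\widehat{\phi_\lambda}\|_1\lesssim\lambda^{n/2}\|\phi_\lambda\|_2$. Averaging over $s\in I$ gives, for the cells of any time,
\begin{equation}\label{dyadic}
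[\phi_\lambda]\lesssim\lambda^{1/2}\min\{1,(\lambda\mu)^k\}\,\|\phi_\lambda\|_2 .
\end{equation}

We use this twice. First,
$\|[w_\lambda]\|_b\le\|[w_\lambda]\|_2^{2/b}\|[w_\lambda]\|_\infty^{1-2/b}\lesssim\lambda^{\sigma(b)}\|w_\lambda\|_2$.
By the triangle inequality,
\begin{equation}\label{first}
\|w(t)\|_{0,b}\lesssim\sum_\lambda\lambda^{\sigma(b)}\|w_\lambda(t)\|_2 .
\end{equation}
Second, $\|\phi_\lambda\|_2^2=\int\phi\,\overline{\phi_\lambda}\,dx\le\int[\phi][\phi_\lambda]\,dr$. We insert \eqref{dyadic}, cancel one factor $\|\phi_\lambda\|_2$, and sum to obtain
\begin{equation}\label{second}
\begin{split}
\sum_\lambda\lambda^{\sigma(b)-1}\|\phi_\lambda\|_2
&\lesssim\int_0^\infty\sum_\lambda\lambda^{-1/b}\min\{1,(\lambda\mu)^k\}\,[\phi]\,dr\\
&\lesssim\|\mu^{1/b}[\phi]\|_1 .
\end{split}
\end{equation}
Here the series decays geometrically on both sides of $\lambda=1/\mu$, because $0<1/b<k$.

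Now the energy inequality for $w_\lambda$ gives
$$
\lambda\|w_\lambda(t)\|_2\le\|\partial w_\lambda(0)\|_2+\int_0^t\|(\Box w)_\lambda\|_2\,d\tau .
$$
Substitute this into \eqref{first}, and apply \eqref{second} to $\Box w(\tau)$ and to $\partial w(0)$. The data contribute $\|(1+r)^{1/b}[\partial w(0)]\|_1$, which is $O(\|\langle x\rangle^2\partial w(0)\|_2)$ by the Cauchy--Schwarz inequality.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:global}
Since $\gamma=k-(k+1)/q$, the three conditions in \eqref{hyp} say, in the same order,
\begin{equation}\label{exps}
\begin{gathered}
1+\frac1q-k(p-1)\le\gamma-1,\qquad \frac12-k(p-1)<-1,\\
q\gamma=k(q-1)-1>0 .
\end{gathered}
\end{equation}
They imply that Lemma \ref{algebra} applies with $a=p,q,\rho$, and Lemma \ref{linear} with $b=q,p,2p$.

Write $U=(u,v)$, and write the equations as $\Box U=\mathcal F(U,\partial U)$. Put $U_{-1}=0$, and for $m\ge0$ let $U_m=(u_m,v_m)$ solve $\Box U_m=\mathcal F(U_{m-1},\partial U_{m-1})$ with the data in \eqref{sys}.

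Each $U_m$ lies in $\X^3$, and $\Box U_m\in\X^2$. Indeed, the map $w\mapsto|w|^a$ with $a\ge2$ preserves $\X^2$, since $H^2\subset L^\infty$ and $H^1\subset L^4$. Also, Schwartz data and a source in $\X^N$ produce a solution in $\X^{N+1}$, by the energy inequality and finite speed of propagation. The equation and its time derivative express $\partial_t^2U_m(0)$ and $\partial_t^3U_m(0)$ through the data, by formulas that are the same for all $m\ge2$. Hence, for $\varepsilon\le1$ and uniformly in $m$,
\begin{equation}\label{data}
\|\langle x\rangle^2\partial\G2U_m(0)\|_2\lesssim\varepsilon .
\end{equation}
We measure the iterates by
$$
K(U)=\sup_{t\ge0}\biggl(\frac{\|u(t)\|_{2,q}}{(1+t)^{\gamma}}+\|\partial\G2u(t)\|_2
+\sum_{b=p,\,2p}\frac{\|v(t)\|_{2,b}}{(1+t)^{1/b}}\biggr).
$$

\begin{proposition}\label{step}
There is $C_0\ge1$, independent of $m\ge0$ and $\varepsilon\le1$, such that $K(U_{m-1})\le1$ implies
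$$
K(U_m)\le C_0\varepsilon+C_0K(U_{m-1})^2 .
$$
\end{proposition}

\begin{proof}
Write $(u,v)=U_{m-1}$ and $K=K(U_{m-1})$. We apply \eqref{power} and use $\mu\ge1+t$. By \eqref{exps}, $k(\rho-1)=1$, and $\|[\partial_tu]_2\|_\rho\le\|[\partial_tu]_2\|_2\lesssim K$, we get
\begin{align*}
\|\mu^{1/q}[\Box u_m]_2\|_1&\lesssim(1+t)^{1/q-k(p-1)}\|[v]_2\|_p^p\le K^2(1+t)^{\gamma-1},\\
\|[\Box u_m]_2\|_2&\lesssim(1+t)^{-k(p-1)}\|[v]_2\|_{2p}^p\le K^2(1+t)^{1/2-k(p-1)},\\
\|\mu[\Box v_m]_2\|_1&\lesssim\|[\partial_tu]_2\|_\rho^\rho+(1+t)^{-q\gamma}\|[u]_2\|_q^q\lesssim K^2 .
\end{align*}
It remains to integrate in time, with \eqref{data} for the data. As $\gamma>0$, the first line and Lemma \ref{linear} give $\|u_m(t)\|_{2,q}\lesssim\varepsilon+K^2(1+t)^\gamma$. The second line is integrable on $(0,\infty)$, so the energy inequality gives $\|\partial\G2u_m(t)\|_2\lesssim\varepsilon+K^2$. The third line implies $\|\mu^{1/b}[\Box v_m]_2\|_1\lesssim K^2(1+t)^{1/b-1}$, so Lemma \ref{linear} gives $\|v_m(t)\|_{2,b}\lesssim\varepsilon+K^2(1+t)^{1/b}$ for $b=p,2p$.
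\end{proof}

Let $\varepsilon\le\varepsilon_1:=1/(4C_0^2)$. By induction, $K(U_m)\le2C_0\varepsilon$ for all $m$. By \eqref{sup} and \eqref{easy}, the functions $u_m$, $\partial_tu_m$, $v_m$ are then bounded on each strip $0\le t\le t_0$, uniformly in $m$. The nonlinear terms are Lipschitz on bounded sets. Hence, by the energy inequality,
$$
e_m(t):=\|(U_{m+1}-U_m)(t)\|_2+\|\partial(U_{m+1}-U_m)(t)\|_2
$$
satisfies
\begin{equation}\label{diff}
e_m(t)\le C(t_0)\int_0^te_{m-1}(\tau)\,d\tau\qquad(m\ge1,\ t\le t_0).
\end{equation}
Thus $e_m(t)\le(C(t_0)t)^m\sup_{[0,t_0]}e_0/m!$, and $U_m$ converges in $C([0,t_0];H^1)\cap C^1([0,t_0];L^2)$ for every $t_0$. The limit $U$ solves \eqref{sys}. Since $\G2U_m\to\G2U$ as distributions, weak-$*$ compactness gives \eqref{bound} for almost every $t$.

Next, consider any solution with $\partial u\in L^\infty_{\rm loc}([0,\infty);H^2)$. Then $u$ and $\Box v$ belong to that space too, so $v\in C([0,\infty);H^3)\cap C^1([0,\infty);H^2)$. The first equation gives the same regularity for $u$. In particular $u$, $\partial_tu$, $v$ are bounded on strips. The difference of two such solutions therefore satisfies \eqref{diff} with the same function on both sides, and it vanishes by Gronwall's inequality.

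Finally, the equations show that $\partial^\beta U\in C([0,\infty);L^2)$ for $|\beta|\le3$. So \eqref{bound} extends to every $t$ by weak lower semicontinuity. This proves Theorem \ref{main}.\qed

\section{A model system with the weak null condition}\label{sec:null}
Let $n=3$, so that $k=1$. For $u=(u_1,u_2)$ and Schwartz data we consider
\begin{equation}\label{wn}
\begin{cases}
\displaystyle\Box u_l=\sum_{i,j=1}^2Q_l^{ij}(\partial u_i,\partial u_j)+P_l(u,\partial u),& t>0,\ x\in\R^3,\\
(u_l,\partial_tu_l)(0)=\varepsilon(f_l,g_l),& l=1,2.
\end{cases}
\end{equation}
The $Q_l^{ij}$ are bilinear forms on $\R^4$, and the $P_l$ are arbitrary homogeneous cubic polynomials. A form $Q$ is \emph{null} \cite{Kl86} if $Q(X,X)=0$ on the cone $X_0^2=X_1^2+X_2^2+X_3^2$. Fix $\eta>0$ and put
$$
E(w;t)=\|\partial\G3w(t)\|_2+\|\langle\tau-r\rangle^{-1/2-\eta}T\G3w\|_{L^2((0,t)\times\R^3)} .
$$

\begin{theorem}[{cf.\ \cite[Theorem 5.1]{HY}}]\label{weaknull}
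Assume that every $Q_l^{ij}$ other than $Q_2^{11}$ is null. There are $C_2,\varepsilon_2>0$ such that, for $\varepsilon\le\varepsilon_2$, the problem \eqref{wn} has a global solution in $C([0,\infty);H^4)\cap C^1([0,\infty);H^3)$ with
$$
E(u_1;t)+\frac{E(u_2;t)}{\log(e+t)}
+\sum_{b=2,3,4,6}\frac{\||D|^{\sigma(b)}\G3u(t)\|_2}{(1+t)^{1/b}}\le C_2\varepsilon
$$
for all $t\ge0$. It is the only solution with $\partial u\in L^\infty_{\rm loc}([0,\infty);H^3)$.
\end{theorem}

Since $\sigma(2)=0$, $\sigma(3)=1/6$, and $\sigma(4)=1/4$, this contains all the bounds in \cite[Theorem 5.1]{HY}. There $E(u_2;t)$ and $\|\G3u(t)\|_2$ may grow like $t^\delta$ and $t^{1/2+2\delta}$, and the fractional norms carry two vector fields.

Decreasing $\eta$ increases $E$, so we may assume $\eta<1/6$. Define the iterates $u^{(m)}\in\X^4$ as in Section \ref{sec:global}. The bound \eqref{data} holds with $\G3$, by one more differentiation of the equation. We now set
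$$
K(u)=\sup_{t\ge0}\biggl(E(u_1;t)+\frac{E(u_2;t)}{\log(e+t)}
+\sum_{b=2,3,4,6}\frac{\|u(t)\|_{3,b}}{(1+t)^{1/b}}\biggr).
$$

\begin{proposition}\label{step2}
If $\varepsilon\le1$ and $K(u^{(m-1)})\le1$, then $K(u^{(m)})\lesssim\varepsilon+K(u^{(m-1)})^2$, uniformly in $m$.
\end{proposition}

We prove this in three steps, writing $u=u^{(m-1)}$ and $K=K(u)$.

\subsection{Terms without null structure}
By \eqref{prod} and the Leibniz rule, $[wz]_3\lesssim\mu^{-1}[w]_3[z]_3$. Hence
\begin{equation}\label{quad}
\|\mu[Q_2^{11}(\partial u_1,\partial u_1)]_3\|_1\lesssim\|[\partial u_1]_3\|_2^2\lesssim K^2 .
\end{equation}
Likewise $[P_l]_3\lesssim\mu^{-2}V^3$, where $V=[u]_3+[\partial u]_3$. By \eqref{easy} we have $\|V\|_b\lesssim K(1+t)^{1/b}$ for $b=3,6$, and so
\begin{equation}\label{cubic}
\|\mu[P_l]_3\|_1\lesssim K^3,\qquad \|[P_l]_3\|_2\lesssim K^3(1+t)^{-3/2}.
\end{equation}

\subsection{Null forms}
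We recall two classical properties of a null form $Q$; see \cite{Kl86}, \cite{Al}. Since $\partial w=(1,-x/r)\partial_tw+(0,Tw)$,
$$
|Q(\partial w,\partial z)|\lesssim|Tw||\partial z|+|\partial w||Tz| .
$$
Also, $\Gamma\partial w=\partial\Gamma w+B\partial w$ with a constant matrix $B$ such that $e^{sB}$ preserves the cone. The extra form $Q(BX,Y)+Q(X,BY)$ produced by applying $\Gamma$ is therefore null, as one sees by differentiating $Q(e^{sB}X,e^{sB}X)=0$.

These facts and \eqref{fields} give, for $Q=Q(\partial u_i,\partial u_j)$,
\begin{align*}
|\G3Q|&\lesssim\sum_{l=0}^3|T\G lu|\,|\G{3-l}\partial u|\\
&\lesssim\frac1\mu\sum_{l=0}^2|\G{l+1}u|\,|\G{3-l}\partial u|
+\frac{|\G1u|\,|T\G3u|}{\langle t-r\rangle}.
\end{align*}
By \eqref{prod} with $N=3$ and \eqref{sup},
$$
\mu[Q]_3\lesssim[u]_3\bigl(\mu^{-1}[\partial u]_3+\langle t-r\rangle^{-1}[T\G3u]\bigr).
$$
Let $h(t)$ be the sum of $\|\mu[Q]_3\|_1$ over the null terms in \eqref{wn}, and put
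$$
\Theta(t)=\|\langle t-r\rangle^{-1/2-\eta}T\G3u(t)\|_{L^2(\R^3)} .
$$
In $L^3(dr)$ we have $\|\mu^{-1}\|_3\lesssim(1+t)^{-2/3}$ and, as $\eta<1/6$, $\|\langle t-r\rangle^{\eta-1/2}\|_3\lesssim1$. H\"older's inequality with exponents $6,3,2$ yields
$$
h(t)\lesssim K(1+t)^{1/6}\bigl(K(1+t)^{-2/3}\log(e+t)+\Theta(t)\bigr).
$$
Since $\|\Theta\|_{L^2(0,t)}\lesssim K\log(e+t)$, the integral of $h(t)/(1+t)$ over $2^j\le1+t\le2^{j+1}$ is $O(K^2(j+1)2^{-j/3})$. Thus
\begin{equation}\label{null}
\int_0^\infty\frac{h(t)}{1+t}\,dt\lesssim K^2 .
\end{equation}

\subsection{Completion of the proof}
We use Alinhac's ghost weight \cite{Al}; see also \cite{LR05}. Let $\theta=\theta(r-t)$, where $\theta$ is a bounded function with $\theta'(s)=\langle s\rangle^{-1-2\eta}$. Integration by parts gives
$$
\frac d{dt}\int e^\theta|\partial w|^2dx+\int e^\theta\theta'|Tw|^2dx=2\int e^\theta\,\partial_tw\,\Box w\,dx .
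$$
Applied to $\G3w$, this identity implies
\begin{equation}\label{ghost}
E(w;t)\lesssim\|\partial\G3w(0)\|_2+\int_0^t\|[\Box w]_3\|_2\,d\tau .
\end{equation}
By \eqref{easy}, $\|[w]\|_2\le(1+t)^{-1}\|\mu[w]\|_1$ for every $w$. So \eqref{quad} and \eqref{cubic} give
\begin{align*}
\|[\Box u_1^{(m)}]_3\|_2&\lesssim K^2(1+t)^{-3/2}+(1+t)^{-1}h(t),\\
\|[\Box u_2^{(m)}]_3\|_2&\lesssim(1+t)^{-1}(K^2+h(t)),\\
\|\mu^{1/b}[\Box u^{(m)}]_3\|_1&\lesssim(1+t)^{1/b-1}(K^2+h(t)).
\end{align*}
By \eqref{null}, their integrals over $(0,t)$ are $O(K^2)$, $O(K^2\log(e+t))$, and $O(K^2(1+t)^{1/b})$. Proposition \ref{step2} now follows from \eqref{ghost} and Lemma \ref{linear}.

For small $\varepsilon$, induction gives $K(u^{(m)})\lesssim\varepsilon$ for all $m$. By \eqref{sup}, $u^{(m)}$ and $\partial u^{(m)}$ are uniformly bounded on each strip. The argument after Proposition \ref{step}, with one more derivative, then gives convergence, the bounds for the limit, its regularity, and uniqueness. This proves Theorem \ref{weaknull}.\qed

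\begin{thebibliography}{99}
\bibitem{AH} S. Agmon and L. H\"ormander, \emph{Asymptotic properties of solutions of differential equations with simple characteristics}, J. Analyse Math. \textbf{30} (1976), 1--38.

\bibitem{Al} S. Alinhac, \emph{Geometric Analysis of Hyperbolic Differential Equations: An Introduction}, Cambridge University Press, 2010.

\bibitem{FW} D. Fang and C. Wang, \emph{Weighted Strichartz estimates with angular regularity and their applications}, Forum Math. \textbf{23} (2011), 181--205.

\bibitem{HZ} W. Han and Y. Zhou, \emph{Blow up for some semilinear wave equations in multi-space dimensions}, Comm. Partial Differential Equations \textbf{39} (2014), 651--665.

\bibitem{HWY} K. Hidano, C. Wang, and K. Yokoyama, \emph{Combined effects of two nonlinearities in lifespan of small solutions to semi-linear wave equations}, Math. Ann. \textbf{366} (2016), 667--694.

\bibitem{HY} K. Hidano and K. Yokoyama, \emph{Global existence and blow up for systems of nonlinear wave equations related to the weak null condition}, arXiv:2103.07650.

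\bibitem{ISW} M. Ikeda, M. Sobajima, and K. Wakasa, \emph{Blow-up phenomena of semilinear wave equations and their weakly coupled systems}, J. Differential Equations \textbf{267} (2019), 5165--5201.

\bibitem{Ka} I. Kadar, \emph{Small data nonlinear wave equation numerology: The role of asymptotics}, arXiv:2302.07312.

\bibitem{KSS} M. Keel, H. F. Smith, and C. D. Sogge, \emph{Almost global existence for some semilinear wave equations}, J. Anal. Math. \textbf{87} (2002), 265--279.

\bibitem{Kl86} S. Klainerman, \emph{The null condition and global existence to nonlinear wave equations}, Lectures in Appl. Math. \textbf{23} (1986), 293--326.

\bibitem{Kl87} S. Klainerman, \emph{Remarks on the global Sobolev inequalities in the Minkowski space $\R^{n+1}$}, Comm. Pure Appl. Math. \textbf{40} (1987), 111--117.

\bibitem{LZ} T.-T. Li and Y. Zhou, \emph{A note on the life-span of classical solutions to nonlinear wave equations in four space dimensions}, Indiana Univ. Math. J. \textbf{44} (1995), 1207--1248.

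\bibitem{LR03} H. Lindblad and I. Rodnianski, \emph{The weak null condition for Einstein's equations}, C. R. Math. Acad. Sci. Paris \textbf{336} (2003), 901--906.

\bibitem{LR05} H. Lindblad and I. Rodnianski, \emph{Global existence for the Einstein vacuum equations in wave coordinates}, Comm. Math. Phys. \textbf{256} (2005), 43--110.

\bibitem{LS} H. Lindblad and C. D. Sogge, \emph{Long-time existence for small amplitude semilinear wave equations}, Amer. J. Math. \textbf{118} (1996), 1047--1135.

\bibitem{Ra} M. A. Rammaha, \emph{Finite-time blow-up for nonlinear wave equations in high dimensions}, Comm. Partial Differential Equations \textbf{12} (1987), 677--700.

\bibitem{St} W. A. Strauss, \emph{Existence of solitary waves in higher dimensions}, Comm. Math. Phys. \textbf{55} (1977), 149--162.

\bibitem{Tao} T. Tao, \emph{Low regularity semi-linear wave equations}, Comm. Partial Differential Equations \textbf{24} (1999), 599--629.

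\bibitem{Zh} Y. Zhou, \emph{Blow up of solutions to the Cauchy problem for nonlinear wave equations}, Chinese Ann. Math. Ser. B \textbf{22} (2001), 275--280.
\end{thebibliography}
\end{document}
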